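# The cold equation of state of two-, three-, and four-color QCD at two loops in the chiral expansion

Claude

*Autonomous unpublished manuscript*

## Abstract

We calculate the zero-temperature equation of state of QCD-like theories without a sign problem to next-to-next-to-leading order in chiral perturbation theory. For two-flavor, two-color QCD at non-zero baryon density, and for two-flavor QCD with three or more colors at non-zero isospin density, we keep the full dependence on the ratio of the pion mass $M$ to the chemical potential $\mu$. This dependence was previously known only to one loop. The result is elementary apart from one convergent, parameter-free integral, whose effect starts at order $(M/\mu)^{16}$. In the chiral limit we obtain the two-loop pressure for all three patterns of chiral symmetry breaking, including four-color QCD with two-index, antisymmetric quarks. For sufficiently light quarks, we find that the speed of sound has a calculable peak at $\mu\sim M^{2/3}$, with $1-c_s^2\sim M^{4/3}$ up to logarithms.

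## I. Introduction

The equation of state of cold, dense matter is the basic microscopic input for neutron-star physics, and the sign problem keeps it out of reach of standard lattice QCD. Theories with a positive fermion determinant therefore serve as test cases. Gorda and Romatschke [1] predicted the pressure of two such theories: two-color QCD with two fundamental flavors, and four-color QCD with two antisymmetric flavors. They matched a hadron resonance gas to perturbative QCD and observed that $c_s^2$ can exceed $1/3$. Such values have since been found on the lattice for two colors [2] and at non-zero isospin density [3]. The high-density side has also been refined by including pairing [4].

On the low-density side, Ref. [1] modeled the condensed bosons with a quartic coupling fixed by hand. The systematic replacement is chiral perturbation theory. Its leading order was worked out in Refs. [5,6], and the one-loop correction for two colors in Ref. [7] and for isospin in Ref. [8]. One loop is still the order used at non-zero quark mass, and a recent analysis finds that the speed of sound is especially sensitive to this truncation [9].

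To our knowledge, the only two-loop pressure available for these condensed phases is that of Andersen and collaborators [10], for two massless flavors at non-zero isospin density. Two-loop free energies are also known in the normal phase and in backgrounds without mode mixing [11]. The obstacle at non-zero quark mass is that the condensate mixes a gapless and a gapped mode, so the propagators are not Lorentz invariant.

In this work we obtain three results:

1. The renormalized two-loop pressure at arbitrary $M/\mu$ in the condensed phase, for the two-flavor two-color and isospin theories.
2. The two-loop pressure in the chiral limit for real, complex and pseudoreal quarks. This covers both sign-problem-free theories of Ref. [1], where the quarks are massless.
3. The position and height of the speed-of-sound peak for light quarks. A peak was obtained earlier in the mean-field linear sigma model [12]; here it follows from chiral symmetry alone.

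We assume the standard pattern of chiral symmetry breaking and work order by order in the chiral expansion.

Section II sets up the effective theory and gives the one-loop pressure. Sections III and IV contain the two-loop calculations for massless and massive quarks, and Section V renormalizes the latter. Section VI collects the results, checks them against known limits, and discusses the speed of sound. The required integrals are evaluated in the Appendix.

## II. One-loop equation of state

We treat the three symmetry classes together. The Goldstone field is $U=e^{iH}$, where $H$ is a traceless Hermitian $2k\times 2k$ matrix with real ($a=1$), complex ($a=2$) or quaternionic ($a=4$) entries, and $\operatorname{tr}1=2k$.

Quarks in a real representation have $(a,k)=(1,n_f)$. For even $n_f$, complex and pseudoreal representations have $(2,n_f/2)$ and $(4,n_f/2)$. We let $\mu$ be the chemical potential of the condensing boson, which is a pion for $a=2$ and a diquark otherwise.

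In terms of $k\times k$ blocks, let $\tau=\mathrm{diag}(1,-1)$ and let $\tau'$ be the off-diagonal unit matrix. The leading Euclidean Lagrangian [5,6] can be written

$$
\mathcal L_2=\frac{f^2}{4k}\operatorname{tr}\!\left[D_\nu U D_\nu U^{-1}-iM^2\tau'(U^{-1}-U)\right],\qquad
D_\nu U^{\pm1}=\partial_\nu U^{\pm1}\pm\tfrac{\mu}{2}\delta_{\nu0}\{\tau,U^{\pm1}\}. \tag{2.1}
$$

For $\mu>M$ the ground state is $U=s+ic\tau'$, with $c=M^2/\mu^2$ and $s^2=1-c^2$. We write the pressure as

$$
P=f^2\mu^2\left[\frac{1+z}{2}+x\,\Pi_1+x^2\,\Pi_2+O(x^3)\right]-P_0,\qquad
z=c^2=\frac{M^4}{\mu^4},\quad x=\frac{\mu^2}{16\pi^2f^2}. \tag{2.2}
$$

The $\mu$-independent constant $P_0$ is fixed by $P=0$ at onset.

On this background, a building block of chiral dimension $j$ equals $\mu^j$ times a homogeneous polynomial of degree $j$ in $(c,s)$. Invariants are even in $s$. Hence the higher-order Lagrangians $\mathcal L_4$ and $\mathcal L_6$ contribute, at tree level, polynomials in $z$ of degree two and three. The Wess–Zumino–Witten term does not contribute at our order, because two loop momenta and the time direction cannot saturate an epsilon tensor.

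In loop calculations we set $\mu=1$ and $d=4-2\epsilon$. The symbol $\int_p$ includes a factor $16\pi^2$ and the usual modified-minimal-subtraction factor [13], so that

$$
I\equiv\int_p\Delta_p=-\frac1\epsilon+O(\epsilon),\qquad \Delta_p=\frac1{p^2+1}. \tag{2.3}
$$

Couplings of $\mathcal L_4$ are also multiplied by $16\pi^2$. A bare coupling is $l(\mu)+\gamma I/2$, so $\dot l=-\gamma$, where a dot denotes $\partial/\partial\ln\mu$ at fixed $z$. Renormalized couplings are evaluated at the scale $\mu$ unless stated otherwise.

Define

$$
N_M=ak^2,\qquad N_G=k+\tfrac12ak(k-1),\qquad u_p=\frac{p_0}{|p|},\qquad \kappa_p=1-4u_p^2,\qquad m_p^2=1-z\kappa_p . \tag{2.4}
$$

The fluctuations [5,7] consist of $N_M-N_G$ modes of unit mass, $N_G-1$ modes of squared mass $z$, and $N_G$ mixed pairs with determinant $p^2(p^2+m_p^2)$. Since $m_p$ depends only on the direction of $p$, the radial integral is elementary. The one-loop contribution to $\Pi_1$ is

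$$
-\frac Id\left[N_M-N_G+N_G\langle m^d\rangle_u+(N_G-1)z^{d/2}\right], \tag{2.5}
$$

where $\langle\cdot\rangle_u$ is the angular average. With $d_2=d(d+2)$,

$$
\langle\kappa\rangle_u=\frac{d-4}{d},\qquad
\langle\kappa^2\rangle_u=\frac{d^2-6d+32}{d_2},\qquad
\langle\kappa^3\rangle_u=-1-\frac{23}{12}\epsilon+O(\epsilon^2). \tag{2.6}
$$

We will also need three four-dimensional averages containing $\ln m^2$. For $u=\cos\theta$ one has $m^2=(z/\zeta)|1+\zeta e^{2i\theta}|^2$, with

$$
\zeta=\frac{\sqrt{1+3z}-\sqrt{1-z}}{\sqrt{1+3z}+\sqrt{1-z}}. \tag{2.7}
$$

The Fourier series of $\ln m^2$ gives its projections on the Chebyshev polynomials $U_0$, $U_2=-\kappa$ and $U_4$:

$$
\lambda_0=\ln\frac z\zeta-\zeta,\qquad \lambda_1=\zeta+\frac{\zeta^2}2,\qquad \lambda_2=-\frac{\zeta^2}2-\frac{\zeta^3}3 .
$$

Therefore

$$
\begin{aligned}
\tilde t&\equiv\langle m^2\ln m^2\rangle_u=\lambda_0+z\lambda_1,\\
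\tilde w&\equiv\langle\kappa m^2\ln m^2\rangle_u=-\lambda_1-z(\lambda_0+\lambda_1+\lambda_2),\\
\tilde v&\equiv\langle u^2\ln m^2\rangle_u=(\lambda_0+\lambda_1)/4 .
\end{aligned}\tag{2.8}
$$

The pole of (2.5) is $-\frac I4[N_M+(2N_G-1)z^2]$. It has no term linear in $z$, so the coupling multiplying $z$ does not run and can be absorbed in $P_0$. This leaves

$$
\Pi_1=\ell+\frac{N_M}8+\ell'z^2-\frac{N_G}4(\tilde t-z\tilde w)-\frac{N_G-1}{4}z^2\ln z, \tag{2.9}
$$

with two couplings obeying $\dot\ell=-N_M/2$ and $\dot\ell'=\frac12-N_G$.

## III. Two-loop equation of state in the chiral limit

For $M=0$ we write $U=e^{i\phi/2}e^{iy}e^{i\phi/2}$, with $\phi$ block diagonal and $y$ block off-diagonal. The fields $\phi$ are massless, and the $N_M$ fields $y$ have unit mass. Dropping vertices that give only scaleless two-loop integrals, the interaction is

$$
\frac{k}{f^2}\mathcal L_{\rm int}=\frac i2\operatorname{tr}(\tau y^2\partial_0\phi)-\frac1{24}\operatorname{tr}\!\left[y^2(\partial y)^2-(y\,\partial y)^2\right]-\frac1{12}\operatorname{tr}y^4 . \tag{3.1}
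$$

Let $e_\alpha$ be a basis for $y$ with $\frac12\operatorname{tr}e_\alpha e_\beta=\delta_{\alpha\beta}$. Taking matrix units times the $a$ units of the number system gives $\sum e_\alpha^2=ak$ and $\sum e_\alpha ye_\alpha=(2-a)y$. The two flavor sums are then

$$
\Sigma_1=\tfrac12\sum\operatorname{tr}e_\alpha^2e_\beta^2=a^2k^3,\qquad
\Sigma_2=\tfrac12\sum\operatorname{tr}(e_\alpha e_\beta)^2=(2-a)ak^2,
$$

and $k(\Sigma_1+\Sigma_2)=2N_MN_G$.

The quartic vertices contribute $kI^2[(2\Sigma_1+\Sigma_2)/6-(\Sigma_1-\Sigma_2)/12]=N_MN_GI^2/2$ to $\Pi_2$. The sunset diagram contributes $-N_MN_G\int_{p,q}u_p^2\Delta_q\Delta_{p+q}=-N_MN_GI^2/d$.

The four-derivative Lagrangian is [14]

$$
-16\pi^2\mathcal L_4=L_0\operatorname{tr}(\omega_\nu\omega_\rho\omega_\nu\omega_\rho)+L_1(\operatorname{tr}\omega_\nu\omega_\nu)^2+L_2(\operatorname{tr}\omega_\nu\omega_\rho)^2+L_3\operatorname{tr}\!\left[(\omega_\nu\omega_\nu)^2\right],
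$$

where $\omega_\nu=\partial_\nu y-i\delta_{\nu0}\tau(1-y^2/2)$ to the order needed. Its tree value is $\ell=2k(L_0+L_3)+4k^2(L_1+L_2)$.

Its quadratic part is $4(L_0+kL_2)\operatorname{tr}(\nabla y)^2$ plus a multiple of $\operatorname{tr}[(\partial y)^2+y^2]$, whose expectation value vanishes. With $l_2=4k(L_0+kL_2)$ we obtain

$$
\Pi_2\big|_{z=0}=N_MN_G\frac{d-2}{2d}I^2-2N_M\frac{d-1}{d}\,l_2I+C_{\rm bare}. \tag{3.2}
$$

We extract the logarithms by Weinberg's consistency argument [15]. Consider $C=I^2A+IY+C_{\rm bare}$, with $Y$ linear in the bare couplings. Let $Y_\gamma$ be $Y$ with each coupling replaced by its $\gamma$, and let a superscript $(j)$ denote the coefficient of $\epsilon^j$.

At fixed bare couplings $I\propto\mu^{-2\epsilon}$, so $\dot C=-4\epsilon I^2A-2\epsilon IY$. This is finite precisely when $4A^{(0)}+Y_\gamma^{(0)}=0$, and then

$$
\dot C=2Y^{(0)}-4A^{(1)}-Y_\gamma^{(1)}, \tag{3.3}
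$$

with renormalized couplings in $Y^{(0)}$. Applied to (3.2), this gives

$$
\Pi_2\big|_{z=0}=C_0(\mu),\qquad \dot C_0=N_M\left(\frac{N_G}3-3l_2\right),\qquad \dot l_2=-\frac23N_G . \tag{3.4}
$$

## IV. Two-loop equation of state at non-zero quark mass

We now take $k=1$, so that the Goldstone field is a unit vector $\Phi\in\mathbb R^{a+2}$. Two-flavor, two-color QCD has $a=4$, and two-flavor isospin QCD has $a=2$. In the basis of Gasser and Leutwyler [13], and omitting constants,

$$
\mathcal L_2=f^2\left(\tfrac12X_{\nu\nu}-c\,\Phi_0\right),\qquad
-16\pi^2\mathcal L_4=l_1X_{\nu\nu}^2+l_2X_{\nu\rho}X_{\nu\rho}+l_3\,z\,\Phi_0^2, \tag{4.1}
$$

$$
X_{\nu\rho}=\partial_\nu\Phi\cdot\partial_\rho\Phi-i(\delta_{\nu0}j_\rho+\delta_{\rho0}j_\nu)-\delta_{\nu0}\delta_{\rho0}(\Phi_1^2+\Phi_2^2),\qquad j_\nu=\Phi_1\partial_\nu\Phi_2-\Phi_2\partial_\nu\Phi_1 .
$$

The remaining operators vanish for degenerate quarks and constant $\mu$. Here $\ell=l_1+l_2$, and (2.5) gives $\ell'=\ell+l_3+7/24$. The running coefficients are $\gamma_\ell=a/2$, $\gamma_2=2/3$ and $\gamma_3=(1-a)/2$.

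### A. Propagators and vertices

We introduce fluctuations $\xi=(\sigma,\phi,\pi)$, where $\pi$ has $a-1$ components, through

$$
\Phi=\left(c\sqrt{1-\xi^2}+s\sigma,\ \ s\sqrt{1-\xi^2}-c\sigma,\ \ \phi,\ \ \pi\right).
$$

Up to total derivatives and terms of fifth order,

$$
\begin{aligned}
\frac{\mathcal L_2}{f^2}={}&-\frac{1+z}2+\frac12\left[(\partial\xi)^2+\pi^2+s^2\sigma^2\right]+2ic\,\sigma\partial_0\phi\\
&+\frac s2\,\xi^2(2i\partial_0\phi-c\sigma)+\frac18\left[(\partial\xi^2)^2+z(\xi^2)^2\right].
\end{aligned}\tag{4.2}
$$

The shift $\phi(p)=\varphi(p)-2cb_p\sigma(p)$, with $b_p=p_0/p^2$, removes the mixing. The fields $\varphi$, $\pi$ and $\sigma$ then propagate independently, with propagators $1/p^2$, $\Delta_p$ and

$$
D_p=\frac1{p^2+m_p^2}. \tag{4.3}
$$

For momenta $p+q+r=0$, assigned in the order of the subscripts, the cubic vertices become

$$
\begin{gathered}
V_{\varphi\varphi\varphi}=0,\qquad V_{\sigma\varphi\varphi}=-sc,\qquad V_{\varphi\pi\pi}=-2sp_0,\qquad V_{\sigma\pi\pi}=-sc\,\kappa_p,\\
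V_{\sigma\varphi\sigma}=-2s\,[q_0-z(b_p+b_r)],\qquad V_{\sigma\sigma\sigma}=-sc\,W,\\
W=\kappa_p+\kappa_q+\kappa_r+4z(b_pb_q+b_qb_r+b_rb_p).
\end{gathered}\tag{4.4}
$$

The sunset diagrams equal $\frac1{12}\sum V(p,q,r)V(-p,-q,-r)$ times three propagators, summed over field assignments. They contribute $s^2[B-(a-1)I^2/d]$ to $\Pi_2$, where $B=\int_{p,q}\mathcal B$ and

$$
\mathcal B=\frac{zD_p}{4q^2r^2}+\frac{(a-1)z}{4}\kappa_p^2D_p\Delta_q\Delta_r+\frac z{12}W^2D_pD_qD_r-\frac{[q_0-z(b_p+b_r)]^2}{q^2}D_pD_r . \tag{4.5}
$$

### B. Factorizable diagrams

All other diagrams are built from $I$ and

$$
t=I\langle m^{d-2}\rangle_u,\quad w=I\langle\kappa m^{d-2}\rangle_u,\quad v=I\langle u^2m^{d-4}\rangle_u,\quad K=zI\langle\kappa^2m^{d-2}\rangle_u .
$$

Integrating $\partial_u[u(1-u^2)^{(d-1)/2}m^d]$ over $[-1,1]$ gives

$$
2dK=(4-d+3dz)\,t+[d-(d+4)z]\,w, \tag{4.6}
$$

which we always use to eliminate $K$. The coincident-point contractions are

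$$
\begin{gathered}
\langle\sigma^2\rangle=t,\qquad\langle\phi^2\rangle=4zv,\qquad\langle2i\sigma\partial_0\phi\rangle=c(t-w),\\
\langle(\partial\sigma)^2\rangle=zw-t,\qquad\langle(\partial\phi)^2\rangle=z(w-t),\qquad g\equiv\langle\xi^2\rangle=(a-1)I+t+4zv,\\
G_\phi\equiv\langle(\nabla\phi)^2\rangle=\tfrac14(K+2zw-3zt),\qquad G\equiv\langle(\nabla\xi)^2\rangle=-\tfrac{d-1}{d}\left[(a-1)I+t-zw\right].
\end{gathered}
$$

The quartic vertices in (4.2) contribute

$$
\tfrac12\left[(a-1)I^2+t(t-zw)+4z^2v(t-w)-\tfrac z2(t-w)^2\right]-\tfrac z8\left[g^2+2(a-1)I^2+2t^2+32z^2v^2\right]. \tag{4.7}
$$

For the insertion of $\mathcal L_4$ we expand $X=X^{[0]}+X^{[1]}+X^{[2]}+\dots$ in powers of $\xi$. The terms needed are

$$
\begin{gathered}
X^{[0]}_{00}=-s^2,\qquad X^{[1]}_{00}=2s(c\sigma-i\partial_0\phi),\qquad X^{[1]}_{0i}=-is\,\partial_i\phi,\\
\langle X^{[2]}_{\nu\nu}\rangle=-zg,\qquad \langle X^{[2]}_{00}\rangle=-G-zg .
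\end{gathered}
$$

The insertion therefore contributes

$$
\ell s^2(4G_\phi+4zt+2zg)+2l_2s^2(G-G_\phi)+l_3z(s^2t-zg). \tag{4.8}
$$

Finally, the cubic vertex and $\mathcal L_4$ generate a source $-\frac{sc}2\Theta$ for the constant mode of $\sigma$, where $\Theta=g+2w-8\ell s^2+4l_3z$. This mode has curvature $s^2$, so the shift of the condensate contributes $z\Theta^2/8$.

Adding all diagrams, and absorbing the polynomial $2z(2\ell s^2-l_3z)^2$ in $C_{\rm bare}$, we find

$$
\Pi_2=s^2B+Q+\mathcal Y+C_{\rm bare}(z), \tag{4.9}
$$

$$
\begin{aligned}
Q&=(a-1)\left(\frac12-\frac z4-\frac{s^2}d\right)I^2+\frac{s^2t^2}2+\frac{zw}2\left[(a-1)I+t\right]+\frac{zw^2}4+2z^2vt-4z^3v^2,\\
\mathcal Y&=4\ell s^2\left[G_\phi+z(t-w)\right]+2l_2s^2(G-G_\phi)+l_3z(s^2t+2zw).
\end{aligned}
$$

## V. Renormalizing the two-loop equation of state

### A. The sunset integral

We first subtract the subdivergences in which a $\sigma$ line of momentum $p$ is held fixed. Expanding (4.5) through order $q^{-4}$, and counting the equivalent $\sigma$ lines in each term, leads to the subtraction term $D_ph(p,q)$ with

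$$
h=-\frac{2u_q^2}{q^2}+\frac{4u_q^2\,p\cdot q+4zb_pq_0}{q^4}+\frac{h_4}{q^2(q^2+1)}, \tag{5.1}
$$

$$
h_4=\frac z4\left[1+(a-1)\kappa_p^2+(\kappa_p+2\kappa_q)^2\right]-2u_q^2\left[4(p\cdot\hat q)^2-p^2-m_q^2+2z\right]-8zb_pu_q\,p\cdot\hat q-2z^2b_p^2 .
$$

The first two terms of $h$ are scaleless, and $\int_q1/[q^2(q^2+1)]=-I$. Averaging $h_4$ over $\hat q$ gives $\int_{p,q}D_ph=-I\mathcal S$, where

$$
\mathcal S=\left[\frac z4+\frac{12+(d-4)(d-10)z}{d_2}\right]t+\left[z-\frac{4+12z}{d_2}\right]w+\left[\frac a4+\frac4{d_2}\right]K+2z^2v . \tag{5.2}
$$

Let Sym average over the six permutations of $(p,q,r)$, and let $\mathcal T_2$ take the Taylor polynomial of degree two in $z$ at $z=0$. We define

$$
R(z)=\int\frac{d^4p}{\pi^2}\frac{d^4q}{\pi^2}\,(1-\mathcal T_2)\,\mathrm{Sym}\left[\mathcal B-D_ph(p,q)\right]. \tag{5.3}
$$

This integral converges absolutely for $0\le z\le1$, by power counting [16]:

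- When all momenta scale as $\rho\to\infty$, each power of $z$ costs $\rho^{-2}$. The integrand is therefore $O(\rho^{-10})$, in eight dimensions.
- When one momentum is fixed and the other two scale as $\rho$, terms in which the fixed line is $\sigma$ are subtracted down to $O(\rho^{-5})$. All other terms, including the permuted subtractions, are $O(\rho^{-6})$ after applying $1-\mathcal T_2$.
- In the infrared, $m_p^2\ge u_p^2$ implies $D_p\le1/p^2$ and $b_p^2D_p\le1/p^2$. The singularities are at worst $\rho^{-3}$ for one soft momentum and $\rho^{-6}$ for two.

Next we split $t=It_0+\tilde t$, $w=Iw_0+\tilde w$ and $v=Iv_0+\tilde v$, where $t_0=\langle m^2\rangle_u$, $w_0=\langle\kappa m^2\rangle_u$ and $v_0=1/d$. Through $O(\epsilon)$,

$$
t_0=1+\frac{\epsilon z}2,\qquad w_0=-z-\epsilon\left(\frac12+\frac{2z}3\right),\qquad v_0=\frac14+\frac\epsilon8 . \tag{5.4}
$$

The remainders $\tilde t,\tilde w,\tilde v$ tend to (2.8) as $\epsilon\to0$. Since $\mathcal S(t_0,w_0,v_0)$ is quadratic in $z$, we have

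$$
B=I^2J(z,\epsilon)-I\,\mathcal S(\tilde t,\tilde w,\tilde v)+R(z)+O(\epsilon), \tag{5.5}
$$

with $J$ a quadratic polynomial in $z$. The Appendix shows that

$$
J=-\left[\frac14+\frac{1+9a}{24}z+\frac{2+3a}{24}z^2\right]-\epsilon\left[\frac18+\frac{13+36a}{72}z+\frac{110+87a}{288}z^2\right]+O(\epsilon^2). \tag{5.6}
$$

### B. Cancellation of the non-polynomial poles

Terms of the form $I\tilde t$, $I\tilde w$ and $I\tilde v$ cannot be absorbed by $\mathcal L_6$. They arise from $s^2B$, from $Q$, and from the counterterms $\gamma I/2$ in $\mathcal Y$. Table I lists their coefficients.

**Table I.** Coefficients of the non-polynomial divergences in (4.9), through $O(\epsilon)$.

| Source | $I\tilde t$ | $I\tilde w$ | $I\tilde v$ |
|---|---|---|---|
| $s^2B$ | $-s^2\left[\frac{4+4z+3az}8+\epsilon\frac{22+3a+34z}{48}\right]$ | $s^2\left[\frac{2-3a-8z+6az}{24}+\epsilon\frac{10+86z+9az}{144}\right]$ | $-2z^2s^2$ |
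| $Q$ | $s^2+\epsilon\frac{3z-7z^2}{12}$ | $\frac{z(a-z)}2-\epsilon\frac{3z+z^2}{12}$ | $2z^2s^2$ |
| $\mathcal Y$ | $s^2\left[\frac{3az+4z-4}8+\epsilon\frac{3a+2}{48}\right]$ | $s^2\left[\frac{3a-2+8z-18az}{24}-\epsilon z\frac{3a+2}{48}\right]-\frac{(a-1)z^2}2$ | $0$ |
| Sum | $-\epsilon\,\frac{10+z-3z^2}{24}$ | $\epsilon\,\frac{5+17z-46z^2}{72}$ | $0$ |

The poles cancel for every $a$ and $z$. The $O(\epsilon)$ sums leave finite terms, since $\epsilon I\to-1$.

### C. The polynomial part

The polynomial part of (4.9) has the form $I^2A+IY+C_{\rm bare}$, with $A=Q_0+s^2J$. Here $Q_0$ and $Y$ are $Q$ and $\mathcal Y$ evaluated at $(I,t,w,v)=(1,t_0,w_0,v_0)$. Equations (5.4) and (5.6) give

$$
\begin{aligned}
Y^{(0)}&=\ell s^2z(2+3z)+l_2s^2\left(z-z^2-\tfrac{3a}2\right)+l_3z(1-z-2z^2),\\
A^{(0)}&=\tfrac a4-\tfrac{7+9a}{24}z+\tfrac{11-6a}{24}z^2+\tfrac{2+3a}{24}z^3,\\
A^{(1)}&=-\tfrac a8+\tfrac{23-45a}{72}z-\tfrac{58+39a}{288}z^2+\tfrac{134+87a}{288}z^3,\\
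Y_\gamma^{(1)}&=\tfrac a6+\tfrac{15a-26}{36}z+\tfrac{51a+13}{36}z^2-\tfrac{30a+29}{36}z^3 .
\end{aligned}\tag{5.7}
$$

The condition $4A^{(0)}+Y_\gamma^{(0)}=0$ holds identically. The polynomial part therefore renormalizes to a finite cubic $C(z;\mu)$, which runs according to (3.3). We include all finite polynomial terms in its definition.

## VI. Results

### A. The pressure

For two-flavor, two-color QCD ($a=4$) and two-flavor isospin QCD ($a=2$), the pressure is given by (2.2), (2.9) and

$$
\boxed{\begin{aligned}
\Pi_2={}&C(z;\mu)+\frac{\ell s^2}2\left[5z\tilde t+(1-6z)\tilde w\right]+\frac{l_2s^2}4\left[(3z-6)\tilde t+(4z-1)\tilde w\right]+l_3z\left(s^2\tilde t+2z\tilde w\right)\\
&+\frac{s^2\tilde t^{\,2}}2+\frac{z\tilde w(2\tilde t+\tilde w)}4+2z^2\tilde v\tilde t-4z^3\tilde v^2\\
&+\frac{10+z-3z^2}{24}\,\tilde t-\frac{5+17z-46z^2}{72}\,\tilde w+s^2R(z).
\end{aligned}}\tag{6.1}
$$

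The polynomial $C(z;\mu)=\sum_{j=0}^3C_j(\mu)z^j$ obeys

$$
\boxed{\dot C=2Y^{(0)}+\frac a3+\frac{75a-20}{36}z+\frac{32-63a}{72}z^2-\frac{76+27a}{72}z^3,}\tag{6.2}
$$

with $Y^{(0)}$ given in (5.7). The right-hand side is linear in $\ln\mu$, so (6.2) fixes all single and double logarithms.

The only new parameters at this order are the four values $C_j$ at one scale. The function $R$ contains no couplings and is $O(z^3)$. Its leading term can be absorbed in $C_3$, so the elementary part of (6.1) suffices up to an error of order $z^4=(M/\mu)^{16}$ in $\Pi_2$. Very close to onset, where $s^2\lesssim x$, the result should be re-expanded in terms of the physical mass $M_\pi$.

For massless quarks in any of the three classes, integrating (3.4) from a reference scale $\Lambda$ gives

$$
\boxed{\begin{aligned}
\frac{P}{f^2\mu^2}={}&\frac12+x\left[\ell(\Lambda)+N_M\left(\frac18-\frac14\ln\frac{\mu^2}{\Lambda^2}\right)\right]\\
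&+x^2\left[C_0(\Lambda)+N_M\left(\frac{N_G}6-\frac32l_2(\Lambda)\right)\ln\frac{\mu^2}{\Lambda^2}+\frac{N_MN_G}4\ln^2\frac{\mu^2}{\Lambda^2}\right]+O(x^3).
\end{aligned}}\tag{6.3}
$$

**Table II.** Coefficients for the two-flavor theories. For antisymmetric quarks, $\mu_B$ refers to the six-quark baryon, as in Ref. [1].

| Group, representation | $\mu$ | $(a,k)$ | $N_M$ | $N_G$ |
|---|---|---|---|---|
| SU(2), fundamental | $\mu_B$ | (4,1) | 4 | 1 |
| SU(3) or SU(4), fundamental | $\mu_I$ | (2,1) | 2 | 1 |
| SU(4), antisymmetric | $\mu_B/3$ | (1,2) | 4 | 3 |

Table II shows that the two sign-problem-free theories of Ref. [1] have the same one-loop logarithm. Their universal terms first differ at two loops, where the double logarithms differ by a factor of three.

### B. Checks

The cancellations in Section V test the calculation internally. We also compare with three sets of published results that were not used in the derivation.

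First, inserting the one-loop divergences of Bijnens and Lu [14] into our definitions of $\ell$ and $l_2$ gives $\gamma_\ell=N_M/2$ and $\gamma_2=2N_G/3$ in all three classes. For $a=4$, their trace is twice ours. We obtained $\gamma_2$ from the two-loop diagrams, so this tests their flavor structure.

Second, for $(a,k)=(2,1)$, Eq. (3.4) reads $\dot C_0/2=\frac16-3l_2$. This is the running of the six-derivative coupling in Ref. [10].

Third, the density must vanish at $\mu=M_\pi$, so (6.1) must reproduce the two-loop pion mass. Put $\eta=\ln(\mu^2/M^2)$ and $x_M=M^2/16\pi^2f^2$. Then

$$
\frac{P+P_0}{f^2M^2}=\cosh\eta+x_MF_1+x_M^2F_2,\qquad F_j=e^{(j+1)\eta}\,\Pi_j .
$$

Near $s=0$ we have $\tilde t=\frac12+O(s^2)$, $\tilde w=-\frac76+\frac23s^2+O(s^3)$ and $\tilde t-z\tilde w=\frac53-\frac{10}3s^2+\frac76s^4+O(s^5)$. With couplings at the scale $M$, the derivatives at $\eta=0$ satisfy

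$$
F_1'=-2l_3,\qquad F_1''=8\ell+4l_3+\frac{3-a}2,\qquad \frac{dF_2'}{d\ln M}=20\ell-6al_2+16l_3+\frac{35a+22}{12}.
$$

Solving $\partial P/\partial\eta=0$ gives $M_\pi^2/M^2=1+2l_3x_M+m_2x_M^2$, with $m_2=2l_3^2-2l_3F_1''-F_2'$. Hence

$$
\frac{dm_2}{d\ln M}=-(8a+12)\ell+6al_2+(2a-10)l_3+\frac{6a^2-59a-4}{12}. \tag{6.4}
$$

For $a=2$ the conventional constants are $\bar l_1=6l_1$, $\bar l_2=3l_2$ and $\bar l_3=-4l_3$. Equation (6.4) becomes $-\frac16(28\bar l_1+32\bar l_2-9\bar l_3+49)$.

The known result [17] is $m_2=\frac{17}8\ell_M^2+\text{const}$, where $\ell_M=(28\bar l_1+32\bar l_2-9\bar l_3+49)/51$ and $d\ell_M/d\ln M=-2$. The two agree exactly, including the constant 49, which depends on the single poles of the two-loop diagrams. For general $a$, Eq. (6.4) gives $(5a^2-4a+5)/8$ as the coefficient of $\ln^2M^2$, in agreement with Ref. [18].

### C. The speed-of-sound peak

Consider any of the theories in the window $M\ll\mu\ll4\pi f$, and count $z$ and $x$ as small quantities of the same order. By (2.9), the mass dependence of $\Pi_1$ starts at $z^2$. That of $\Pi_2$ starts at $z$, because the symmetry $U\to\tau U\tau$ reverses the sign of the mass term. Up to third-order terms, the density is therefore

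$$
n=f^2\mu\left[1-z+4\ell x+(6C_0+\dot C_0)x^2\right].
$$

Define $L=4\ell(\mu)/N_M-1$. It obeys $\dot L=-2$ and so grows without bound as $\mu\to0$. From $c_s^{-2}=d\ln n/d\ln\mu$ we obtain

$$
\frac1{c_s^2}-1=(4z+2N_MxL)\left[1+z-N_Mx(L+1)\right]+Ex^2, \tag{6.5}
$$

where $E=24C_0-30N_Ml_2+\frac{16}3N_MN_G$.

The first-order part, $4z+2N_MxL$, has derivative $-16z+4N_Mx(L-1)$ with respect to $\ln\mu$. This vanishes at

$$
\mu_*^6=\frac{64\pi^2f^2M^4}{N_M(L_*-1)}, \tag{6.6}
$$

where the second derivative is $8N_Mx_*(3L_*-4)$. The function $\mu^6(L-1)$ increases from zero as long as $L>4/3$. For small $M$ there is thus exactly one solution in this range, and it is a maximum of $c_s$.

Both $x_*$ and $z_*$ vanish as $M\to0$, so this maximum lies inside the window and higher orders cannot remove it. Its height, through second order, is

$$
\frac1{c_{s,\rm peak}^2}=1+N_M(3L_*-1)\,x_*+\left[E_*-\frac{N_M^2}4(3L_*-1)(3L_*+5)\right]x_*^2 . \tag{6.7}
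$$

The displacement of the maximum from $\mu_*$ affects (6.7) only at third order. As $M\to0$,

$$
1-c_{s,\rm peak}^2\simeq3\left(\frac{N_ML_*M^2}{8\pi^2f^2}\right)^{2/3}\simeq12\left(\frac{M}{\mu_*}\right)^4 . \tag{6.8}
$$

The last relation is the same for all the theories considered here.

These formulas for the peak require very light quarks. With $\bar l_1=-0.4$, $\bar l_2=4.3$ and $f\approx87$ MeV [9], Eq. (6.6) has a solution only for $M\lesssim40$ MeV. They therefore do not describe the peaks seen at physical or heavier pion masses. Equation (6.1) is not subject to this restriction and requires only that the chiral expansion apply.

## VII. Conclusions

We have extended the cold equation of state of two-flavor two-color and isospin QCD from one loop to two loops at non-zero quark mass. We have also extended the massless two-loop result from a single theory to all three symmetry classes. For the sign-problem-free theories of Ref. [1], this replaces the modeled low-density pressure by three orders of a controlled expansion. It also sharpens the observation that $c_s^2$ can exceed $1/3$: for light enough quarks, $c_s^2$ has a local maximum that approaches one at the rate (6.8).

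We have not evaluated $R(z)$ numerically or fitted the constants $C_j$, and the two-loop mass dependence for $k>1$ remains to be computed. Our results do not cover $\mu\gtrsim4\pi f$ or three-color baryonic matter. Within their range, they can be compared directly with lattice data and used as the low-density input for matching to perturbative QCD.

## Appendix: The polynomial $J$

By (5.5), $J=B/I^2-\epsilon\tilde{\mathcal S}+O(\epsilon^2)$, where $\tilde{\mathcal S}=\mathcal S(\tilde t,\tilde w,\tilde v)$ at $d=4$ is

$$
\tilde{\mathcal S}=\frac{4+4z+3az}8\,\tilde t+\frac{3a-2+8z-6az}{24}\,\tilde w+2z^2\tilde v . \tag{A1}
$$

Since $J$ is quadratic in $z$ and linear in $a$, a few evaluations determine it. We need the standard poles of the scalar sunset integrals [19]:

$$
S_0=\int_{p,q}\frac{\Delta_p}{q^2r^2}=-\frac{I^2}2(1+\epsilon)+O(1),\qquad
S(e^2)=\int_{p,q}\Delta_p\Delta_q\Delta_{e-p-q}=-\frac{3I^2}2\left[1+\epsilon\left(1+\frac{e^2}6\right)\right]+O(1).
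$$

We write $S_1=S(0)$.

**Orders $z^0$ and $z^1$.** At $z=0$, $B=-I^2/d$ and $\tilde{\mathcal S}=0$. At the next order we use $D_p=\Delta_p+z\kappa_p\Delta_p^2+\dots$ and average over the time direction. With $\chi=\hat p\cdot\hat q$, the averages are $\langle u_pu_q\rangle=\chi/d$ and $\langle u_p^2u_q^2\rangle=(1+2\chi^2)/d_2$.

Partial fractions and $2p\cdot q=r^2-p^2-q^2$ give

$$
\int\chi^2\Delta_p\Delta_q\Delta_r=\frac{S_0+S_1-I^2}4,\qquad
\int\chi^2\Delta_p^2\Delta_r=\frac{S_0-(d-1)I^2}4,\qquad
\int\frac{p\cdot q}{p^2q^2}\Delta_p\Delta_r=\frac{I^2-S_0}2 .
$$

The four terms of (4.5) then yield, in order,

$$
\begin{aligned}
\partial_zB\big|_0&=\frac{S_0}4+\frac{a-1}4\langle\kappa^2\rangle_uS_1+\frac{3(d^2-6d+16)S_1+16(S_0-I^2)}{4d_2}+\frac{(d^2-6d+12)I^2-2dS_0}{d_2}\\
&=-I^2\left[\frac{1+9a}{24}+\epsilon\,\frac{7+45a}{72}\right]+O(1).
\end{aligned}\tag{A2}
$$

For small $z$, $\tilde t=O(z^2)$, $\tilde v=O(z)$ and $\tilde w=-z-z^2/2+O(z^3)$. Hence $\partial_z\tilde{\mathcal S}|_0=(2-3a)/24$. This gives the $z^0$ and $z^1$ terms of (5.6).

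**The coefficient of $az^2$.** Only the second term of (4.5) depends on $a$. Differentiating $S_1$ with respect to its common mass gives $\int\Delta_p^2\Delta_q\Delta_r=-(d-3)S_1/3$. The coefficient of $az^2$ in $B$ is therefore

$$
-\frac{d-3}{12}\langle\kappa^3\rangle_uS_1=-I^2\left(\frac18+\frac{11}{96}\epsilon\right)+O(1). \tag{A3}
$$

The same coefficient in $\tilde{\mathcal S}$ is $3/16$, so in $J$ it is $-\frac18-\frac{29}{96}\epsilon$.

**The remaining coefficient.** At $z=1$ the field $\psi=(\sigma+i\phi)/\sqrt2$ has propagator $\Delta_{p+e}$, with $e=(i,\mathbf 0)$ and $e^2=-1$. In terms of the shifted momentum $k=p+e$ of each line, the factor $2i\partial_0\phi-\sigma$ in (4.2) becomes $\sqrt2\,(e\cdot k+\frac12)(\psi+\bar\psi)$. The $\pi\pi\psi$ and $\psi\psi\bar\psi$ vertices give

$$
B-\frac{(a-1)I^2}d=\int\left[(a-1)\left(e\cdot k_1+\tfrac12\right)^2+(e\cdot k_1)^2\right]\Delta_{k_1}\Delta_{k_2}\Delta_{k_3},\qquad k_1+k_2+k_3=e. \tag{A4}
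$$

At $a=0$ the quadratic terms cancel, and symmetry allows the replacement $e\cdot k_1\to-1/3$. Thus

$$
B=\frac{S(-1)}{12}-\frac{I^2}{d}=-I^2\left(\frac38+\frac{11}{48}\epsilon\right)+O(1).
$$

With $(\tilde t,\tilde w,\tilde v)=(\frac12,-\frac76,\frac18)$, Eq. (A1) gives $\tilde{\mathcal S}=11/24$. Hence $J=-\frac38-\frac{11}{16}\epsilon$ at $z=1$, $a=0$, which completes (5.6).
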